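\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[Improved exceptional set bounds]{Improved exceptional set bounds for restricted families of projections onto lines in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\rho_\theta$ project $\R^3$ orthogonally onto the span of $(\cos\theta,\sin\theta,1)$, and let $A$ be a Borel set of Hausdorff dimension $t>1$. The set of $\theta$ for which $\rho_\theta(A)$ has zero length is shown to have dimension at most $\max\{2-t,\frac37(3-t)\}$, and also at most $\frac{3-t}{t}$. This improves the bound $\frac{3-t}{2}$ for every $1<t<3$. It is sharp for $t\le 5/4$, and asymptotically sharp as $t\to3$. The method also proves a conjecture of Green, Harris, Ou, Ren and Tammen on exceptional sets for dimension.
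\end{abstract}
\maketitle

\section{Introduction}

Throughout, $I$ is a compact interval and $\gamma:I\to S^2$ is a $C^2$ curve for which $\det(\gamma,\gamma',\gamma'')$ has no zeros. The orthogonal projection onto the line through $\gamma(\theta)$ is written $\rho_\theta$. The standard example is the circle $\frac1{\sqrt2}(\cos\theta,\sin\theta,1)$. Define
\[
\kappa(\alpha)=\begin{cases}2-\alpha, & 1\le\alpha\le 5/4,\\ \frac37(3-\alpha), & 5/4\le\alpha\le 7/3,\\ (3-\alpha)/\alpha, & 7/3\le\alpha\le3.\end{cases}
\]
The principal result is as follows; the notation is collected in Subsection~\ref{notation}.

\begin{theorem}\label{main}
If $1<\alpha\le3$ and $\mu$ is a Borel measure on $\R^3$ with compact support and $c_\alpha(\mu)<\infty$, then
\[ \dim\{\theta\in I:\rho_{\theta\sharp}\mu\not\ll\mathcal H^1\}\le\kappa(\alpha).\]
\end{theorem}

It will be deduced from an $L^p$ inequality.

\begin{theorem}\label{Lp}
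Let $1<\alpha\le3$ and $\beta>\kappa(\alpha)$. There are $p>1$ and $C$, depending on $\alpha,\beta,\gamma$, such that
\[ \int\|\rho_{\theta\sharp}\mu\|_{L^p(\mathcal H^1)}^p\,d\lambda(\theta)\le C\]
for all Borel measures $\mu$ on the unit ball and $\lambda$ on $I$ with $c_\alpha(\mu)\le1$ and $c_\beta(\lambda)\le1$.
\end{theorem}

\begin{corollary}\label{length}
Every Borel set $A\subseteq\R^3$ with $t=\dim A>1$ satisfies
\begin{equation}\label{lengthbound} \dim\{\theta\in I:\mathcal H^1(\rho_\theta(A))=0\}\le\kappa(t).\end{equation}
\end{corollary}

Harris \cite{harris} proved these statements with $\frac{3-\alpha}{2}$ in place of $\kappa(\alpha)$, improving his earlier bound $\frac{4-\alpha}{3}$ from \cite{harris24}. Note that $\kappa(\alpha)<\frac{3-\alpha}2$ for all $1<\alpha<3$. The exponent $\frac{3-t}2$ first appeared in the work of Gan, Guth and Maldague \cite{GGM}, for the smaller set where $\dim\rho_\theta(A)<1$. It is also the threshold in Xie's recent theorem on circular and cinematic Furstenberg sets \cite{xie}. Almost everywhere versions of Theorems~\ref{main} and \ref{Lp} in higher dimensions are due to Jeon and Oh \cite{JO}.

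There are two obstructions to improving \eqref{lengthbound}. Locally, the projections may be put in the form $v\mapsto v_1+\theta v_2+f(\theta)v_3$. Sets in the plane $v_3=0$ then behave as in the planar problem, where the bound $2-t$ cannot be lowered \cite{falconer,KM}. Thus \emph{Corollary~\ref{length} is sharp for $t\le5/4$, for every $\gamma$}.

The second obstruction is the usual lattice construction. For the circle one can take $f(\theta)=\theta^2$. Let $t<3$, let $n_k$ increase rapidly, and put $\delta_k=n_k^{-3/t}$ and $Q_k^2=(k\delta_kn_k)^{-1}$. The set $A$ of points of $[0,1]^3$ within $\delta_k$ of $n_k^{-1}\mathbb Z^3$ for all $k$ has dimension $t$. If $\theta$ is within $\delta_k$ of a rational with denominator at most $Q_k$, then the projection of $A$ has length $O(1/k)$. By Jarn\'ik's argument, the $\theta$ with this property for all $k$ form a set of dimension $1-t/3$. Since $\kappa(t)/(1-t/3)\to1$, \emph{Corollary~\ref{length} is asymptotically sharp as $t\to3$}.

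The natural conjecture is that the optimal bound is $\max\{2-t,1-t/3\}$. This is not proved here for $5/4<t<3$.

The method also applies to the dimension of the projections.

\begin{theorem}\label{dimension}
Let $A\subseteq\R^3$ be Borel with $\dim A=t$, and let $0<s\le\min\{1,t\}$. The set $\{\theta\in I:\dim\rho_\theta(A)<s\}$ has dimension zero if $t\ge3s$. Otherwise its dimension is at most
\[ \min\left\{\frac{3s-t}{2},\ \kappa\Big(\frac ts\Big)\right\}.\]
\end{theorem}

The bound $\frac{3s-t}2$ was conjectured by Green, Harris, Ou, Ren and Tammen \cite[Conjecture~1.4]{GHORT}. It was known for $s=1$ \cite{GGM}, for $s=t$ \cite{PYZ}, and for $s=t/3$ \cite{he}. The second term of the minimum is strictly smaller than the conjectured bound whenever $2<t<3s$.

\subsection{Notes on the method}

Decoupling is not used. A hypothetical counterexample is encoded by two Lipschitz functions. The first, $H(x,y,z)$, records the $\mu$-measure of $\delta^x\times\delta^y\times\delta^z$ boxes adapted to $\gamma(\theta)$. The second, $B(w)$, records the $\lambda$-measure of arcs of length $\delta^w$. The idea of passing to a limiting Lipschitz and submodular branching function of several variables is taken from Cohen, Pohoata and Zakharov \cite{CPZ}.

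On either side of the plane $x+z=2y$, a small change of $\theta$ moves these boxes by a planar shear. The Furstenberg set theorem of Ren and Wang \cite{RW}, which builds on \cite{OS}, therefore gives a differential inequality for $H$ on each side. Submodularity forces both inequalities to hold on the plane itself, and this is the source of the gain. The Ren--Wang theorem was used earlier in \cite{OPP} to obtain the analogous conjectured exponent for the Fourier transforms of measures on the parabola; see also \cite{OWY}.

What remains is a problem about Lipschitz functions, which is difficult because $B$ may be far from linear. It resembles the problem of bounding the Schnirelmann density of an iterated sumset. Several arguments in Section~\ref{inequalities} are modelled on those of Schnirelmann and Besicovitch (see \cite[Chapter~I]{HR}). The difference between $(3-\alpha)/\alpha$ and the conjectured $(3-\alpha)/3$ arises from using inequalities of Schnirelmann's type where ones of Mann's type would be needed.

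\subsection{Notation}\label{notation}
\begin{enumerate}[(i)]
\item $\dim$ is Hausdorff dimension, $f_\sharp\mu$ is the pushforward of $\mu$, and $\mathbb B(x,r)$ is a ball. Also $c_\alpha(\mu)=\sup_{x,r}r^{-\alpha}\mu(\mathbb B(x,r))$. The $L^p$ norm of a measure is that of its density, and is infinite if there is no density.
\item Along a sequence of scales $\delta\to0$, $X\lessapprox Y$ means $X\le\delta^{-o(1)}Y$, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$.
\item $\vee$ and $\wedge$ are the coordinatewise maximum and minimum, and $u_+=\max\{u,0\}$.
\item By Fubini's theorem, a statement holding almost everywhere also holds almost everywhere on almost every line or plane of a parallel family. Such lines and planes, and their parameters, are called \emph{generic}.
\item $\Gamma:[0,1]\to[0,2]$ is the increasing function with $\Gamma(\kappa(\alpha))=3-\alpha$. It equals $3\beta/(1+\beta)$ for $\beta\le2/7$, and $\beta+\min\{1,4\beta/3\}$ for $\beta\ge2/7$.
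\end{enumerate}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{length} from Theorem~\ref{Lp}}

Rescale $\mu$ so that Theorem~\ref{Lp} applies, let $\beta>\kappa(\alpha)$, and let $p$ be given by that theorem. The function $\theta\mapsto\|\rho_{\theta\sharp}\mu\|_p$ is lower semicontinuous, so the set where it is infinite is Borel. This set supports no nonzero $\lambda$ with $c_\beta(\lambda)<\infty$. By Frostman's lemma it has dimension at most $\beta$, which gives Theorem~\ref{main}. Corollary~\ref{length} follows by applying Theorem~\ref{main} to Frostman measures on $A$ and letting $\alpha\uparrow t$.

\section{Profiles of measures}

Subdivide $I$, apply an invertible linear map to $\R^3$, multiply $\gamma$ by a nonvanishing function, and reparametrise. This reduces all statements to the maps
\[ \pi_\theta(v)=v_1+\theta v_2+f(\theta)v_3,\qquad \theta\in I\subseteq[0,1],\]
where $f\in C^2$ and $|f''|\sim1$. Let $L_\theta v=(\pi_\theta(v),\,v_2+f'(\theta)v_3,\,v_3)$. For $\bx=(x,y,z)\in\R^3$, let
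\[ U_\theta(\bx)=L_\theta^{-1}\big([-\delta^x,\delta^x]\times[-\delta^y,\delta^y]\times[-\delta^z,\delta^z]\big).\]
If $L_{\theta_0}v=(p_1,p_2,p_3)$, then by Taylor's theorem
\begin{equation}\label{shear}
L_\theta v=\big(p_1+(\theta-\theta_0)p_2+O(|\theta-\theta_0|^2)p_3,\ p_2+(f'(\theta)-f'(\theta_0))p_3,\ p_3\big).
\end{equation}
In particular, $U_\theta(\bx)$ and $U_{\theta_0}(\bx)$ are comparable if $|\theta-\theta_0|\lesssim\delta^{\max\{x-y,y-z\}}$.

\begin{definition}\label{profile}
Let $H:\R^3\to\R$ and $B:[0,\infty)\to\R$ vanish at the origin, and be nondecreasing and $1$-Lipschitz in each variable. Write $h_1,h_2,h_3$ for the upper right partial Dini derivatives of $H$, and $b=B'$. The pair $(H,B)$ is a \emph{profile} if the following hold.
\begin{enumerate}
\item[(P0)] $H(\bx\vee\bx')+H(\bx\wedge\bx')\le H(\bx)+H(\bx')$ for all $\bx,\bx'$.
\item[(P1)] For every $z$, and a.e.\ $(x,y)$ with $w:=x-y>(y-z)_+$ and $b(w)>0$,
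\[ h_2>0\ \Longrightarrow\ h_1\ge\min\{1,h_2+b(w)\}.\]
\item[(P2)] For every $x$, and a.e.\ $(y,z)$ with $w:=y-z>(x-y)_+$ and $b(w)>0$,
\[ h_3>0\ \Longrightarrow\ h_2\ge\min\{1,h_3+b(w)\}.\]
\end{enumerate}
\end{definition}

By (P0), an increment of $H$ in some of the variables is a nonincreasing function of the others. In particular, each $h_i$ is nonincreasing in the other two variables, at every point. This will be used constantly without comment.

The class of profiles is preserved by the scaling $(T^{-1}H(T\cdot),T^{-1}B(T\cdot))$, and by two further operations. For $p\ge0$, the \emph{translate} by $\mathbf e=(z+2p,z+p,z)$ is
\[ \big(H(\mathbf e+\cdot)-H(\mathbf e),\ B(p+\cdot)-B(p)\big).\]
The \emph{dual at $T$} is $(H^*,B)$, where
\[ H^*(x,y,z)=H(T-z,T-y,T-x)+x+y+z-H(T,T,T).\]
Duality replaces $(h_1,h_2,h_3)$ by $(1-h_3,1-h_2,1-h_1)$ almost everywhere, and so exchanges (P1) and (P2).

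For the rest of this section, let $\delta=\delta_n\to0$. Let $\mu=\mu_n$ and $\lambda=\lambda_n$ be measures on the unit ball and on $I$, with $c_\alpha(\mu)\le1$ and $c_\beta(\lambda)\le1$. A sequence of sets $G=G_n\subseteq\R^3\times I$ is \emph{large} if $(\mu\times\lambda)(G)\gtrapprox1$. It is \emph{uniform with limit $(H,B)$} if
\[ \mu(v+U_\theta(\bx))=\delta^{H(\bx)+o(1)},\qquad \lambda(\mathbb B(\theta,\delta^w))=\delta^{B(w)+o(1)},\]
uniformly for $(v,\theta)\in G$ and for $\bx,w$ in compact sets.

\begin{lemma}\label{limit}
After passing to a subsequence and to subsets, any large sequence becomes large and uniform. The limit of a large uniform sequence is a profile, and it satisfies $H(\bx)=H(\bx\vee0)$, $H(u,u,u)\ge\alpha u$ and $B(w)\ge\beta w$.
\end{lemma}

\begin{proof}
For fixed $\bx$ and large $C$, the pairs with $\mu(v+U_\theta(\bx))<\delta^C$ have measure $O(\delta)$, and similarly for $\lambda$. Pigeonholing and a diagonal argument therefore give large subsets on which the required limits exist at rational $\bx$ and $w$. The limits are nondecreasing.

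Fix $\theta$ such that the slice $G_\theta$ has $\mu(G_\theta)\gtrapprox1$, and tile $\R^3$ by translates $Q$ of $U_\theta(\bx)$. The dilates $10Q$ have bounded overlap, so some $Q$ satisfies
\begin{equation}\label{goodbox} \mu(G_\theta\cap Q)\gtrapprox\mu(10Q)\gtrapprox\delta^{H(\bx)}.\end{equation}
If $\bx'\ge\bx$, then $G_\theta\cap Q$ is covered by $O(\delta^{-|\bx'-\bx|_1})$ boxes $v+U_\theta(\bx')$ with $v\in G_\theta$. Hence $H(\bx')\le H(\bx)+|\bx'-\bx|_1$, and the same argument shows that $B$ is $1$-Lipschitz. By monotonicity, the convergence is locally uniform to the continuous extensions. In particular, dilating boxes by constants does not affect the limits. The three displayed properties in the statement, and $H(0)=B(0)=0$, now follow from the assumptions on $\mu$ and $\lambda$.

For (P0), take $Q$ as in \eqref{goodbox} for $\mathbf m=\bx\wedge\bx'$. By a packing argument in $10Q$, the set $G_\theta\cap Q$ is covered by $\lessapprox\delta^{H(\mathbf m)-H(\bx)}$ translates of $U_\theta(\bx)$, and likewise for $\bx'$. An intersection of one box from each cover has measure $\lessapprox\delta^{H(\bx\vee\bx')}$ if it meets $G_\theta$. Thus
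\[ \delta^{H(\mathbf m)}\lessapprox\delta^{2H(\mathbf m)-H(\bx)-H(\bx')+H(\bx\vee\bx')},\]
which is (P0).

For (P1), fix $\bx$ with $w=x-y>(y-z)_+$. Suppose that $H(\cdot,\cdot,z)$ is differentiable at $(x,y)$, that $B$ is differentiable at $w$, and that $h_2,b(w)>0$. Let $0<h<w-(y-z)$ be small. As in \eqref{goodbox}, there are an arc $J\ni\theta_0$ of length $\delta^w$ and a translate $Q$ of $U_{\theta_0}(\bx)$ with
\[ (\mu\times\lambda)(G\cap(Q\times J))\gtrapprox\mu(CQ)\lambda(3J)\approx\delta^{H(\bx)+B(w)},\]
where $C$ is a large constant. In the coordinates of \eqref{shear}, let $\nu$ be the normalised image of $\mu|_{CQ}$ under $v\mapsto(\delta^{-x}p_1,\delta^{-y}p_2)$. Let $\sigma$ be the normalised image of $\lambda|_{3J}$ under $\theta\mapsto\xi=\delta^{-w}(\theta-\theta_0)$.

Let $(v,\theta)\in G\cap(Q\times J)$ and $0\le u\le h$. By \eqref{shear} and the choice of $h$, the disc of radius $\delta^u$ about the image of $v$ corresponds, up to constants, to $v+U_\theta(x+u,y+u,z)$. The strip of width $\delta^h$ through this point with normal $(1,\xi)$ corresponds to $v+U_\theta(x+h,y,z)$. So, up to factors $\delta^{o(h)+o(1)}$, the disc has $\nu$-measure $\delta^{(h_1+h_2)u}$, the strip has $\nu$-measure $\delta^{h_1h}$, and $\sigma(\mathbb B(\xi,\delta^u))=\delta^{b(w)u}$. Applying Corollary~\ref{planar} with $\Delta=\delta^h$, and letting $h\to0$, gives
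\[ h_1\ge\min\Big\{h_1+h_2,\ \frac{h_1+h_2+b(w)}2,\ 1\Big\}.\]
Since $h_2>0$, this is (P1). The proof of (P2) is the same, with the maps $v\mapsto(\delta^{-y}p_2,\delta^{-z}p_3)$ and $\theta\mapsto\delta^{-w}(f'(\theta)-f'(\theta_0))$. There the first coordinate of the boxes is not refined, and is unaffected because $w>x-y$.
\end{proof}

A singular projection need not concentrate by a power of $\delta$, so singularity cannot be read directly from $H(1,0,0)$. The next lemma extracts a substitute from planar $L^2$ orthogonality.

\begin{definition}
A profile is \emph{seeded up to $T$} if
\begin{equation}\label{seed} H(x,y',0)-H(x,y,0)\ge B(y')-B(y)\end{equation}
whenever $0\le y\le y'\le T$ and $x\le\min\{2y,T\}$.
\end{definition}

Fix a real even Schwartz function $\psi$ with $\widehat\psi$ supported in $\{1/2\le|\xi|\le2\}$, and let $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$.

\begin{lemma}\label{fourier}
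If $\int\|(\pi_{\theta\sharp}\mu)*\psi_\delta\|_1\,d\lambda(\theta)\gtrapprox1$, then along a subsequence there is a large uniform sequence whose limit has its dual at $1$ seeded up to $1$.
\end{lemma}

\begin{proof}
Let $F_\theta=\big[\sgn((\pi_{\theta\sharp}\mu)*\psi_\delta)*\psi_\delta\big]\circ\pi_\theta$. Then $|F_\theta|\lesssim1$ and $\iint F_\theta\,d\mu\,d\lambda\gtrapprox1$. Fix a large integer $N$, and put $\epsilon=N^{-2}$, $y_k=k/N$ and $w_k=1-y_k$. For $0\le k<N$, let
\[ \ba_k=(1-\epsilon,\,y_k,\,2y_{k+1}-1),\qquad \bb_k=(1-\epsilon,\,y_{k+1},\,2y_{k+1}-1),\]
so that $\ba_0\le\bb_0\le\ba_1\le\cdots$. Let $J_k(\theta)$ be the dyadic arc of length $\sim\delta^{w_k}$ containing $\theta$. Up to comparability, $U_\theta(\ba_k)$ depends only on $J_k(\theta)$, and $U_\theta(\bb_k)$ only on $J_{k+1}(\theta)$. For $\bx$ in this chain, with $\theta_0$ a fixed point of $I$ in the corresponding arc, define
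\[ m_\bx(v,\theta)=\int\big(1+|\operatorname{diag}(\delta^{-x},\delta^{-y},\delta^{-z})L_{\theta_0}(v-v')|^2\big)^{-10}\,d\mu(v').\]
In coordinates adapted to $U_\theta(\bx)$, all derivatives of $\log m_\bx$ are $O(1)$. On $\supp\mu$, the function $m_\bx$ takes $O(\log\delta^{-1})$ dyadic values.

By pigeonholing, restrict $\lambda$ to a set on which $\lambda(J_k(\theta))\sim\ell_k$ for all $k$, keeping $\iint F_\theta\gtrapprox1$. Call the restriction $\lambda'$. Then go through the chain in increasing order. At each $\bx$, use a smooth dyadic partition of unity in $m_\bx$ to choose a cutoff $\omega_\bx$ supported where $m_\bx\sim M_\bx$. This can be done so that \emph{every} partial product satisfies
\begin{equation}\label{correlation}
\Big|\iint F_\theta\prod_{\bx'\le\bx}\omega_{\bx'}\,d\mu\,d\lambda'\Big|\gtrapprox1.
\end{equation}

Fix $k$, and write $\ba=\ba_k$, $\bb=\bb_k$. For an arc $J$, let
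\[ F_J=\int_JF_\theta\prod_{\bx\le\ba}\omega_\bx\,d\lambda'(\theta).\]
Let $V_\bx$ be the volume of $U_\theta(\bx)$. Since $\int m_\ba\,dv\lesssim V_\ba$, an arc $J'$ of generation $k$ has $\|F_{J'}\|_2^2\lesssim\ell_k^2V_\ba/M_\ba$.

The product of the cutoffs is smooth at the scale of $U_\theta(\ba)$. Hence, apart from errors $O(\delta^K)$ for every $K$, the integrand defining $F_J$ has its frequencies in
\[ \{L_\theta^{\mathsf T}\tau:\ |\tau_1|\sim\delta^{-1},\ |\tau_2|\le\delta^{-y_k-\epsilon},\ |\tau_3|\le\delta^{1-2y_{k+1}-\epsilon}\}.\]
Such frequencies $\xi$ have $\xi_2/\xi_1=\theta+O(\delta^{w_k-\epsilon})$. So the $F_{J'}$ are almost orthogonal, and an arc $J$ of generation $k+1$ has
\[ \|F_J\|_2^2\lesssim\delta^{-\epsilon}\ell_{k+1}\ell_kV_\ba/M_\ba.\]
For $\theta\in J$, these frequencies also lie in a $\delta^{-O(\epsilon)}$-dilate of the box dual to $U_\theta(\bb)$. Every translate of $U_\theta(\bb)$ has $\omega_\bb\mu$-measure $O(M_\bb)$. By the uncertainty principle,
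\[ \int|F_J|^2\omega_\bb\,d\mu\lesssim\delta^{-O(\epsilon)}\frac{M_\bb}{V_\bb}\|F_J\|_2^2.\]
There are $O(1/\ell_{k+1})$ relevant arcs $J$, and $V_\ba/V_\bb=\delta^{-1/N}$. Cauchy--Schwarz and \eqref{correlation} with $\bx=\bb$ give
\begin{equation}\label{ratio} 1\lessapprox\delta^{-O(\epsilon)-1/N}\,\frac{\ell_k}{\ell_{k+1}}\,\frac{M_\bb}{M_\ba}.\end{equation}

By \eqref{correlation}, the pairs retained by $\lambda'$ and by all the cutoffs form a large sequence. Refine it to a uniform sequence $G$ with limit $(H,B)$. Summing over dyadic dilates of $U_\theta(\bx)$, and using that $H$ is Lipschitz, shows that $M_\bx\approx\delta^{H(\bx)}$. Clearly $\ell_k\lessapprox\delta^{B(w_k)}$. The reverse inequality holds because $G$ meets $\gtrapprox1/\ell_k$ arcs of generation $k$, whose triples have bounded overlap. So \eqref{ratio} becomes
\[ H(\bb_k)-H(\ba_k)\le N^{-1}-\big(B(w_k)-B(w_{k+1})\big)+O(N^{-2}).\]
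Summing in $k$ shows that, for $0\le y\le y'\le1$ and $z\ge2y'-1$,
\[ H(1,y',z)-H(1,y,z)\le y'-y-\big(B(1-y)-B(1-y')\big)+O(1/N).\]
Letting $N\to\infty$, by the Arzel\`a--Ascoli theorem and a diagonal argument, gives a large uniform sequence for which this holds without the error term. That is \eqref{seed} for the dual.
\end{proof}

\section{Inequalities for profiles}\label{inequalities}

In this section $(H,B)$ is an arbitrary profile. The function $B$ is called \emph{$\beta$-Frostman on $[0,T]$} if $B(w)\ge\beta w$ there. Let
\[ \Sigma=\{(u+w,u,u-w):u\in\R,\ w>0\},\]
and call $w$ the \emph{time} of such a point.

The following observation allows certain lines to be taken generic.
\begin{enumerate}
\item[(G)] Let $g$ be bounded, with $\int_0^ug\le au$ on $[0,U]$, and let $a'>a$. Then every interval $(0,\epsilon)$ contains a positive measure set of $u_1$ such that $g(u_1)\le a'$ and $\int_{u_1}^ug\le a'(u-u_1)$ on $[u_1,U]$.
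\end{enumerate}
Indeed, consider the last point at which the Lipschitz function $\int_0^u(g-a')$ takes a given small negative value. These points form a set of positive measure, and almost all of them work.

\subsection{The critical plane}

\begin{lemma}\label{plane}
At almost every point of $\Sigma$, the derivatives of $H$ in the directions $(2,1,0)$ and $(0,1,2)$ are $2h_1+h_2$ and $h_2+2h_3$. At almost every point of $\Sigma$ with $b(w)>0$, the implications in \textup{(P1)} and \textup{(P2)} both hold.
\end{lemma}

\begin{proof}
Let $H^\epsilon(x,y)=H(x,y,2y-x+\epsilon)$, and define $h_i^\epsilon$ in the same way. For a.e.\ $\epsilon$, the derivative of $H^\epsilon$ in the direction $(2,1)$ is $2h_1^\epsilon+h_2^\epsilon$ almost everywhere. As $\epsilon\to0^\pm$, the functions $H^\epsilon$ converge uniformly to $H^0$. For $i=1,2$, the $h_i^\epsilon$ converge monotonically to limits $h_i^+\le h_i^0\le h_i^-$. So $2h_1^++h_2^+$ and $2h_1^-+h_2^-$ both equal the directional derivative of $H^0$ almost everywhere. This forces $h_i^+=h_i^0=h_i^-$ almost everywhere, and (P1) passes to the limit $\epsilon\downarrow0$. The other two claims follow in the same way, by varying $x$ instead of $z$.
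\end{proof}

The \emph{triangle below} $(x,y,z)\in\Sigma$ is the set of $(x',y',z')\in\Sigma$ with $x'<x$ and $z'>z$. A measurable $\phi:\R\to[0,1]$ is a \emph{majorant} on a set if $h_1(x',y',z')\le\phi(x')$ there. By Lemma~\ref{plane}, at almost every point of a subset of $\Sigma$ on which $\phi$ is a majorant,
\begin{equation}\label{majorant}
b(w)>0\ \text{ and }\ h_2+h_3>0\quad\Longrightarrow\quad\phi(x')\ge\max\{b(w),h_2,h_3\}.
\end{equation}

\begin{lemma}\label{trace}
Let $\bx=(x,y,z)\in\Sigma$ have time $\tau$, let $\phi$ be a majorant on the triangle below $\bx$, and let $0\le p\le\tau$.
\begin{enumerate}[(a)]
\item If $h_3(\bx)>0$, then $\int_{x-2(\tau-p)}^x\phi\ge2(B(\tau)-B(p))$.
\item If $h_2(\bx)>0$, then for some $q\in[p,\tau]$,
\[ \int_{x-(\tau-p)-(q-p)}^x\phi\ge(B(\tau)-B(p))+(B(q)-B(p)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $p<\tau$, and let $\eta>0$ be small.

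(a) There is a generic $z'\in(z,z+\eta)$ with $h_3(x,y,z')>0$. Then $h_3>0$ at $(z'+2w,z'+w,z')$ for $0<w<\tau-\eta$. By \eqref{majorant}, $\phi(z'+2w)\ge b(w)$ for almost all such $w$. Integrate and let $\eta\to0$.

(b) The function $k(\zeta)=H(x,y+\eta,\zeta)-H(x,y,\zeta)$ is continuous and nonincreasing, and $k(z)>0$. Let $q<\tau$ be the least number in $[p,\tau]$ such that $k>0$ on $(-\infty,y-q)$. There is a generic $y'\in(y,y+\eta)$ with $h_2(x,y',y-q-\eta)>0$. Then $h_2>0$ at $(y'+w,y',y'-w)$ for $q+2\eta<w<\tau-\eta$, so by \eqref{majorant},
\[ \int_{y+q}^x\phi\ge B(\tau)-B(q)-3\eta.\]
If $q>p$ then $k(y-q)=0$, and so $H(x,y,y-q)-H(x,y,\zeta)\ge k(\zeta)>0$ for every $\zeta<y-q$. Hence there are generic $z'\uparrow y-q$ with $h_3(x,y,z')>0$. As in (a),
\[ \int_{y-q+2p}^{y+q}\phi\ge2(B(q)-B(p)).\]
This is trivial if $q=p$. Add the two inequalities, and let $\eta\to0$ along a sequence for which $q$ converges.
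\end{proof}

\begin{lemma}\label{flux}
Let $0<a<1$, and suppose that $B(w)>0$ for $w>0$. Let $\phi$ be a majorant on the triangle below $(x_0,x_0-W,x_0-2W)$, with
\begin{equation}\label{KT} \int_{x_0-u}^{x_0}\phi\le au\qquad(0\le u\le2W).\end{equation}
Put $M(w)=\max_{0\le p\le w}(ap-B(p))$. Then
\[ H(x_0,x_0,x_0)-H(x_0,x_0-W,x_0-2W)\le M(W)+2M(V)\]
with $V=W$. If $h_3=0$ on $\{z<0\}$ and $0<x_0\le2W$, the same holds with $V=x_0/2$.
\end{lemma}

\begin{proof}
Use (G) to decrease $x_0$ and increase $a$ slightly, keeping $x_0-2W$ fixed. By continuity, it may thus be assumed that $x_0$ is generic, and that $h_1\le a$ at $(x_0,x_0-w,x_0-2w)$ for $0<w<W$. Let
\begin{align*}
R(w)&=H(x_0,x_0,x_0)-H(x_0,x_0-w,x_0-2w),\\
D(w)&=M(w)-(aw-B(w))\ge0,
\end{align*}
and let $Z=\supp dB$, which contains $0$. The main step is to show that, for $\tau\in Z$ and $\tau+h\le W$,
\begin{equation}\label{key}
R(\tau+h)-R(\tau)\le(ah-D(\tau))_++2(ah'-D(\tau))_+,
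\end{equation}
where $h'=\min\{h,(V-\tau)_+\}$.

By continuity it suffices to treat generic $\tau$ with $b(\tau)>0$. Let $P_u=(x_0-u,x_0-\tau-u,x_0-2\tau-u)\in\Sigma$. Integrating along the path
\[ u\mapsto(x_0,\ x_0-\tau-\min\{u,h\},\ x_0-2\tau-u),\qquad0\le u\le2h,\]
gives
\begin{equation}\label{twoparts}
R(\tau+h)-R(\tau)\le\int_0^hh_2(P_u)\,du+\int_0^{2h'}h_3(P_u)\,du.
\end{equation}
By \eqref{majorant}, both integrands are at most $\phi(x_0-u)$ almost everywhere.

Let $p$ attain the maximum defining $M(\tau)$. Then $B(q)-B(p)\ge a(q-p)$ on $[p,\tau]$, and $B(\tau)-B(p)=a(\tau-p)+D(\tau)$. If $h_2(P_u)>0$, Lemma~\ref{trace}(b) gives $v\in[0,2\tau]$ with
\[ \int_{x_0-u-v}^{x_0-u}\phi\ge av+D(\tau).\]
By \eqref{KT}, it follows that $\int_{x_0-u}^{x_0}\phi\le au-D(\tau)$. Taking the supremum over such $u\le h$ bounds the first integral in \eqref{twoparts} by $(ah-D(\tau))_+$. Similarly, if $h_3(P_u)>0$ then Lemma~\ref{trace}(a) gives $\int_{x_0-u}^{x_0}\phi\le au-2D(\tau)$. This bounds the second integral, and proves \eqref{key}.

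It remains to compare $R$ with $N(w)=M(w)+2M(\min\{w,V\})$. On a component $(\tau,\tau+h)$ of $(0,W)\setminus Z$, the right side of \eqref{key} is exactly the increment of $N$. At almost every $w\in Z$ one has $R'(w)\le N'(w)$, for the following reasons.
\begin{itemize}
\item If $D(w)>0$, then $R'(w)=0$ by \eqref{key}.
\item Almost everywhere on $\{D=0\}$ one has $M'=a-b\ge0$. If $b(w)=0$, the claim follows from \eqref{key}.
\item If $D(w)=0$ and $b(w)>0$, then Lemma~\ref{plane} and $h_1\le a<1$ give $h_3\le h_2\le a-b(w)$. Also $R'=h_2+2h_3$, and $h_3=0$ if $w>V$.
\end{itemize}
Hence $R(W)\le N(W)$.
\end{proof}

\subsection{Seeded profiles}

\begin{lemma}\label{seeds}
\textup{(a)} If $H(T,T,u)>H(T,T,0)$ for all $u>0$, then the profile is seeded up to $T$.

\textup{(b)} Suppose the profile is seeded up to $T$. Let $L(w)=H(2w,w,0)$ and $\phi(x)=\sup_{y>x/2}h_1(x,y,0)$. Then $\phi$ is a majorant on $\Sigma\cap\{z>0\}$, and for a.e.\ $w\in(0,T/2)$,
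\[ L'(w)\ge b(w)+2\phi(2w),\qquad\phi(2w)\ge\min\{1,2b(w)\}.\]
\end{lemma}

\begin{proof}
(a) There are generic $z\downarrow0$ with $h_3(T,T,z)>0$. By (P2), $h_2(x,y,z)\ge b(y-z)$ for a.e.\ $(x,y)$ with $z<y<T$ and $x<\min\{2y-z,T\}$. Integrate in $y$ and let $z\to0$.

(b) The majorant property is immediate. Increasing $y$ first and then $x$, \eqref{seed} gives
\[ L(w+h)-L(w)\ge B(w+h)-B(w)+\int_{2w}^{2w+2h}h_1(x,x/2+h,0)\,dx.\]
Summing over a partition and letting $h\to0$ proves the first inequality.

For the second, let $z>0$ be small and generic. Along $y\mapsto(2y-z,y)$, each of $H(\cdot,\cdot,0)$ and $H(\cdot,\cdot,z)$ has derivative given by its value of $2h_1+h_2$ almost everywhere, by Rademacher's theorem and Lemma~\ref{plane}. The difference of these two functions lies in $[0,z]$. Hence
\[ e_z(y):=h_2(2y-z,y,0)-h_2(2y-z,y,z)\ge0\quad\text{satisfies}\quad\int_z^{T/2}e_z\le z.\]
By \eqref{seed}, $h_2(2y-z,y,z)\ge b(y)-e_z(y)$ almost everywhere. At almost every $y$ where this lower bound and $b(y-z)$ are positive, Lemma~\ref{plane} gives
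\[ \phi(2y-z)\ge\min\{1,\ b(y)-e_z(y)+b(y-z)\}.\]
Let $z\to0$ along a sequence for which $e_z$ and the translates of $b$ and $\phi$ converge almost everywhere.
\end{proof}

\begin{proposition}\label{fourthirds}
If the profile is seeded up to $T$ and $B$ is $\beta$-Frostman on $[0,T]$, with $\beta>0$, then
\[ H(T,T,0)\ge B(T)+\min\{1,4\beta/3\}\,T.\]
\end{proposition}

\begin{proof}
Let $\phi$ and $L$ be as in Lemma~\ref{seeds}. That lemma and \eqref{seed} give
\[ H(T,T,0)\ge L(T/2)+B(T)-B(T/2)\ge B(T)+\int_0^T\phi.\]
Suppose that $\int_0^T\phi<aT$ for some $a<\min\{1,4\beta/3\}$. Let $x_0=2W>0$ minimise $\int_0^x\phi-ax$ on $[0,T]$, so that \eqref{KT} holds. Since $\phi(2w)\ge b(w)$,
\[ 2(B(W)-B(p))\le\int_{2p}^{2W}\phi\le2a(W-p)\qquad(0\le p\le W).\]
Thus $M(W)=aW-B(W)$. By \eqref{seed} and Lemma~\ref{flux},
\[ B(2W)-B(W)\le H(2W,2W,2W)-H(2W,W,0)\le3(aW-B(W)).\]
Therefore $4\beta W\le B(2W)+2B(W)\le3aW$, a contradiction.
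\end{proof}

Any bound of this kind improves automatically when $H$ increases in the third variable.

\begin{lemma}\label{extra}
Let $0<\beta\le1$ and $0\le g\le\beta+\min\{1,2\beta\}$. Suppose that $H(T,T,0)\ge gT$ for every $T$ and every profile seeded up to $T$ with $B$ $\beta$-Frostman on $[0,T]$. Then every such profile satisfies
\[ H(T,T,0)\ge gT+(2-g)\big(H(T,T,T)-H(T,T,0)\big).\]
\end{lemma}

\begin{proof}
Let $\chi(z)=h_3(T,T,z)$ and $N(u)=H(u,u,0)$. Let $Z$ be the closure of $\{0\}\cup\{z\in(0,T):\chi(z)>0\}$. By Lemma~\ref{seeds}(a) and continuity, the translate by $(z,z,z)$ is seeded up to $T-z$ for each $z\in Z$. Hence
\[ N(z')-N(z)\ge H(z',z',z)-H(z,z,z)\ge g(z'-z)\qquad(z\in Z,\ z\le z'\le T).\]
So $N'\ge g$ almost everywhere on $Z$, and $N$ has average slope at least $g$ on each complementary interval. It suffices to show that $N'\ge g+(2-g)\chi$ almost everywhere on $\{\chi>0\}$.

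Let $\Lambda(c)=\min\{1,c+\beta\}+\min\{1,c+2\beta\}$ for $c>0$, and $\Lambda(0)=0$. There are generic $w\downarrow0$ with $b(w)\ge\beta$. For $w<u<T-w$ one has $h_3(u+w,u,u-w)\ge\chi(u-w)$, so by Lemma~\ref{plane},
\[ \frac{d}{du}H(u+w,u,0)\ge(h_1+h_2)(u+w,u,u-w)\ge\Lambda(\chi(u-w))\]
almost everywhere. Integrating and letting $w\to0$ gives $N'\ge\Lambda(\chi)$ almost everywhere. By concavity, $\Lambda(c)\ge g+(2-g)c$ on $(0,1]$.
\end{proof}

\subsection{An iteration for small $\beta$}

\begin{lemma}\label{wall}
Let $B$ be $\beta$-Frostman on $[0,1]$, and let $0\le y<1$ and $0<c\le\beta$. If $H(1,y+u,0)-H(1,y,0)\ge cu$ for $0\le u\le1-y$, then
\[ H(1,0,0)\ge\big(c+(1-c)\beta\big)(1-y).\]
\end{lemma}

\begin{proof}
Let $\phi(x)=h_1(x,0,0)$ and $g(u)=h_2(1,u,0)$. For almost every $(u,w)$ with $u,w>0$, $u+w<1$, $b(w)>0$ and $g(u)>0$,
\begin{equation}\label{dichotomy}
H(u+w,0,0)\ge2B(w)\quad\text{or}\quad\phi(u+w)\ge\min\{1,g(u)+b(w)\}.
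\end{equation}
To see this, consider three cases.
\begin{itemize}
\item If $u<w$, the second alternative follows from (P1) at $(u+w,u,0)$.
\item If $u>w$ and $H(1,u,u-w)=H(1,u,0)$, then this equality persists when the middle variable is increased. So $h_2(1,u,u-w)=g(u)$, and the second alternative follows from Lemma~\ref{plane}.
\item Otherwise $h_3(1,u,z)>0$ for some $z\in(0,u-w)$. Lemma~\ref{trace}(a) at $(z+2w,z+w,z)$, with $p=0$, gives the first alternative.
\end{itemize}

By (G) applied to $-g$, after slightly increasing $y$ and decreasing $c$, it may be assumed that $y$ is generic and $g(y)\ge c$. Let $W=1-y$, $F(w)=H(y+w,0,0)$ and $\Xi(w)=cw+(1-c)B(w)$, so that $\Xi\le2B$ on $[0,W]$. Taking $u=y$ in \eqref{dichotomy} shows that, for a.e.\ $w$ with $b(w)>0$,
\begin{equation}\label{alt1} F(w)\ge2B(w)\quad\text{or}\quad F'(w)\ge\Xi'(w).\end{equation}
Integrating \eqref{dichotomy} over $y<u<y+h$ shows that, whenever $\tau+h\le W$,
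\begin{equation}\label{alt2} F(\tau+h)\ge2B(\tau)\quad\text{or}\quad F(\tau+h)-F(\tau)\ge ch.\end{equation}
This holds first for generic $\tau$ with $b(\tau)>0$, and then by continuity for all $\tau\in\supp dB$.

Let $Z=([0,W]\cap\supp dB)\cup\{W\}$. Let $w_0$ be the largest point of $Z$ at which $F\ge\Xi$; the point $0$ qualifies. Suppose $w_0<W$. Then $F<2B$ on $Z\cap(w_0,W]$. On each component of $(w_0,W)\setminus Z$, \eqref{alt2} shows that the increment of $F$ is at least that of $\Xi$. Almost everywhere on $Z\cap(w_0,W)$ one has $F'\ge\Xi'$, by \eqref{alt1} if $b>0$ and by \eqref{alt2} if $b=0$. So $F(W)\ge\Xi(W)$, a contradiction. Hence $w_0=W$, which proves the lemma.
\end{proof}

\begin{proposition}\label{iteration}
If $0<\beta_0\le1/2$, the profile is seeded up to $T$, and $B$ is $\beta_0$-Frostman on $[0,T]$, then
\[ H(T,T,0)\ge\frac{3\beta_0}{1+\beta_0}\,T.\]
\end{proposition}

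\begin{proof}
Let $k_0=(2-\beta_0)/(1+\beta_0)$, so that $2-(1+k_0)\beta_0=k_0$. Let $k_1$ and $k_2$ be the largest numbers in $[0,k_0]$ for which the following hold, for all $0<\beta\le\beta_0$, all $T$, and all profiles with $B$ $\beta$-Frostman on $[0,T]$.
\begin{enumerate}
\item[(I)] If the profile is seeded up to $T$, then $H(T,T,0)\ge B(T)+k_1\beta T$.
\item[(II)] If $H(T,u,u)-H(T,0,0)\ge\beta u$ on $[0,T]$, then $H(T,0,0)\ge k_2\beta T$.
\end{enumerate}
Both hold with constant $0$, using Proposition~\ref{fourthirds} for (I). It suffices to show that $k_1=k_0$.

\emph{Step 1. Suppose $B$ is $\beta$-Frostman on $[0,T]$, and $K(u):=H(T,u,u)-H(T,0,0)\ge\beta u-d$ on $[0,T]$. Then $H(T,0,0)\ge k_2(\beta T-d)$.}

For $0\le i\le n$, let $\beta_i=i\beta/n$, and let $u_i$ be the largest minimiser of $K(u)-\beta_iu$ on $[0,T]$. Put $u_{n+1}=T$. The $u_i$ are nondecreasing. Applying (II) with $\beta_i$ to the translate by $(u_i,u_i,u_i)$ gives
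\[ H(u_{i+1},0,0)-H(u_i,0,0)\ge H(u_{i+1},u_i,u_i)-H(u_i,u_i,u_i)\ge k_2\beta_i(u_{i+1}-u_i).\]
Moreover $K(u_0)=0$, and $K(u_{i+1})-K(u_i)\le\beta_{i+1}(u_{i+1}-u_i)$ for $i<n$. Summing gives
\[ H(T,0,0)\ge k_2\big(K(u_n)+\beta(T-u_n)-\beta T/n\big)\ge k_2(\beta T-d-\beta T/n).\]
Let $n\to\infty$.

\emph{Step 2. Let $0\le y\le x$ and $d\in\R$. Suppose the profile is seeded up to $y$, $B$ is $\beta$-Frostman on $[0,\max\{y,x-y\}]$, and}
\[ H(x,u,u)-H(x,y,0)\ge\beta(u-y)-d\qquad(y\le u\le x).\]
\emph{Then}
\begin{equation}\label{split} H(x,y,0)\ge(1+k_1)\beta y+k_2\big(\beta(x-y)-d\big).\end{equation}

Let $m=H(x,y,y)-H(x,y,0)$, so that $0\le m\le H(y,y,y)-H(y,y,0)$. By (I) and Lemma~\ref{extra} with $g=(1+k_1)\beta$, for which $2-g\ge k_0$,
\[ H(y,y,0)\ge(1+k_1)\beta y+k_0m.\]
Step 1, applied to the translate by $(y,y,y)$, gives
\[ H(x,y,0)-H(y,y,0)\ge H(x,y,y)-H(y,y,y)\ge k_2\big(\beta(x-y)-d-m\big).\]
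Adding these proves \eqref{split}, because $k_2\le k_0$.

\emph{Step 3. $k_1\ge k_2$.}

Consider a profile as in (I), rescaled so that $T=1$. Let $L(w)=H(2w,w,0)$, and let $S(w)=B(w)-\beta w$, which is nonnegative on $[0,1]$. Suppose that
\[ 0\le p\le q,\qquad p+q\le x\le\min\{2q,1\},\qquad S(p)=S(q)=\min_{[p,q]}S.\]
The translate by $(2p,p,0)$ is seeded up to $1-2p$. Apply Step 2 to it at $(x-2p,q-p)$, checking the last hypothesis with \eqref{seed}. This gives
\begin{equation}\label{block}
H(x,q,0)-L(p)\ge(1+k_1)\beta(q-p)+k_2\big(\beta(x-p-q)-d\big),
\end{equation}
where $d=S(q)-\min_{[q,x-p]}S$.

Let $r$ minimise $S$ on $[1/4,3/4]$, and put $\sigma=S(r)$. Let $p_0$ be the largest point of $[0,1/4]$ with $S(p_0)\le\sigma$. Then $S(p_0)=\sigma$, and $S\ge\sigma$ on $[p_0,3/4]$. Let
\[ Z=\Big\{w\in[0,p_0]:S(w)=\min_{[w,p_0]}S\Big\},\]
a closed set containing $0$ and $p_0$. If $(p,q)$ is a complementary interval, then $S(p)=S(q)=\min_{[p,3/4]}S$. So \eqref{block} applies with $x=2q$ and $d=0$, and gives
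\[ L(q)-L(p)\ge(1+k_2)(B(q)-B(p))+k_1\beta(q-p).\]
Almost everywhere on $Z$ one has $b\ge\beta$, and Lemma~\ref{seeds}(b) gives
\[ L'\ge b+2\min\{1,2b\}\ge(1+k_2)b+k_1\beta.\]
The last inequality uses $k_0\le2$ when $b\le1/2$, and $k_0(1+\beta_0)\le2$ when $b>1/2$. Therefore
\[ L(p_0)\ge(1+k_1+k_2)\beta p_0+(1+k_2)\sigma.\]
Now apply \eqref{block} with $(p,q)=(p_0,r)$ and $x=\min\{2r,1\}$, for which $d\le\sigma$. Adding the result to the last inequality gives
\begin{equation}\label{middle} H(x,r,0)\ge B(r)+k_1\beta r+k_2\beta(x-r).\end{equation}

If $r\ge1/2$, then $x=1$, and $H(1,1,0)-H(1,r,0)\ge B(1)-B(r)$ by \eqref{seed}. If $r<1/2$, then $S\ge S(r)$ on $[r,1-r]$. Applying (I) to the translate by $(2r,r,0)$ gives
\[ H(1,1-r,0)-H(x,r,0)\ge B(1-r)-B(r)+k_1\beta(1-2r),\]
while $H(1,1,0)-H(1,1-r,0)\ge B(1)-B(1-r)$ by \eqref{seed}. In both cases, \eqref{middle} yields
\[ H(1,1,0)\ge B(1)+\beta\big(k_1+(k_2-k_1)(x-r)\big).\]
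Since $x-r\ge1/4$, the inequality $k_2>k_1$ would contradict the maximality of $k_1$.

\emph{Step 4. $k_2=k_0$.}

Fix $\eta>0$ with $(2-\beta_0-\eta)(1-\eta)\ge k_0$. Consider a profile as in (II), with $T=1$. Put $K(y,z)=H(1,y,z)-H(1,0,0)$, so that $K(u,u)\ge\beta u$. Let $y$ minimise $K(y,0)-(1-\eta)\beta y$ on $[0,1]$. If $y<\eta$, then Lemma~\ref{wall} with $c=(1-\eta)\beta$ gives $H(1,0,0)\ge k_0\beta$.

Suppose instead that $y\ge\eta$. Then $e:=\beta y-K(y,0)\ge\eta^2\beta$. Since $K(y,y)>K(y,0)$, there is a largest $z\in[0,y)$ with $K(y,z)=K(y,0)$. For $u>z$ one has $H(1,y,u)>H(1,y,z)$, and hence $H(y,y,u)>H(y,y,z)$. By Lemma~\ref{seeds}(a), the translate by $(z,z,z)$ is seeded up to $y-z$. Also $K(u,u)-K(y,z)\ge\beta(u-y)+e$. Step 2 with $d=-e$ gives
\[ H(1,y,z)-H(z,z,z)\ge(1+k_1)\beta(y-z)+k_2\beta(1-y).\]
On the other hand,
\[ H(1,y,z)-H(1,z,z)=K(y,0)-K(z,z)\le\beta(y-z)-e.\]
Subtracting, and using $k_1\ge k_2$,
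\[ H(1,0,0)-H(z,0,0)\ge H(1,z,z)-H(z,z,z)\ge k_2\beta(1-z)+e.\]
Finally, $H(z,0,0)\ge k_2\beta z$ by (II) with $T=z$. So $H(1,0,0)\ge(k_2+\eta^2)\beta$.

Thus (II) holds with the constant $\min\{k_0,k_2+\eta^2\}$, which forces $k_2=k_0$. By Step 3, $k_1=k_0$.
\end{proof}

\section{Proofs of the main results}

Let $0<\beta\le1$. Propositions~\ref{fourthirds} and \ref{iteration}, together with Lemma~\ref{extra}, show that if a profile is seeded up to $T$ and $B$ is $\beta$-Frostman on $[0,T]$, then
\begin{equation}\label{summary}
H(T,T,0)\ge\Gamma(\beta)T+(2-\Gamma(\beta))\big(H(T,T,T)-H(T,T,0)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Lp}]
It may be assumed that $\beta\le1$, since otherwise $\lambda=0$. The claim is that there are $\eta>0$ and $C$ such that
\begin{equation}\label{decay}
\int\|(\pi_{\theta\sharp}\mu)*\psi_\delta\|_1\,d\lambda(\theta)\le C\delta^\eta\qquad(0<\delta\le1)
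\end{equation}
for all $\mu$ and $\lambda$ as in the theorem. If not, there are sequences $\delta_n\to0$, $\mu_n$ and $\lambda_n$ to which Lemma~\ref{fourier} applies. Let $(H,B)$ be the resulting profile, and $H^*$ its dual at $1$. By \eqref{summary} and Lemma~\ref{limit},
\[ \Gamma(\beta)\le H^*(1,1,0)=2+H(1,0,0)-H(1,1,1)\le3-\alpha.\]
This contradicts $\beta>\kappa(\alpha)$, and so proves \eqref{decay}.

Since $\|(\pi_{\theta\sharp}\mu)*\psi_\delta\|_\infty\lesssim\delta^{-1}$, the choice $p=1+\eta/2$ gives
\[ \int\|(\pi_{\theta\sharp}\mu)*\psi_\delta\|_p^p\,d\lambda(\theta)\lesssim\delta^{\eta/2}.\]
Choose $\psi$ to generate a Littlewood--Paley decomposition, and sum over dyadic $\delta$ by Minkowski's inequality. The remaining low frequency term is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
By countable stability, it suffices to treat $E=\{\theta:\dim\pi_\theta(A)<a_0\}$ for $a_0<s$. Fix $a\in(a_0,s)$ and $\alpha\in(a,t)$. Let $\mu$ be a nonzero measure supported on a compact subset of $A$, with $c_\alpha(\mu)\le1$. Its support may be assumed to lie in the unit ball. Let $G_j$ be the set of $(v,\theta)$ such that
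\[ \mu\{v':|\pi_\theta(v'-v)|\le2^{-j}\}\ge2^{-ja_0}.\]
By the mass distribution principle, $E$ is contained in the Borel set $E'$ of those $\theta$ such that, for $\mu$-a.e.\ $v$, the pair $(v,\theta)$ lies in infinitely many $G_j$.

Suppose that $0<\beta<\dim E'$, and let $\lambda$ be a nonzero measure on $E'$ with $c_\beta(\lambda)\le1$. By the Borel--Cantelli lemma, $(\mu\times\lambda)(G_j)\ge j^{-2}$ for infinitely many $j$. Lemma~\ref{limit} then gives a profile with $H(1,0,0)\le a_0$. Let $T$ minimise $H(x,0,0)-ax$ on $[0,1]$. Then $T>0$, and
\begin{equation}\label{scalechoice} H(T,0,0)-H(T-u,0,0)\le au\qquad(u\ge0).\end{equation}

Since $H(\bx)=H(\bx\vee0)$, the function $\phi(x)=h_1(x,0,0)$ is a majorant everywhere, and $h_3=0$ on $\{z<0\}$. Apply Lemma~\ref{flux} with $x_0=W=T$ and $V=T/2$. As $M(w)\le(a-\beta)_+w$, this gives
\[ \alpha T\le H(T,T,T)\le aT+2(a-\beta)_+T.\]
Because $\alpha>a$, it follows that $\beta\le(3a-\alpha)/2$.

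Next let $H^*$ be the dual at $T$. By \eqref{scalechoice}, $H^*(T,T,u)-H^*(T,T,0)\ge(1-a)u$. So the dual is seeded up to $T$, by Lemma~\ref{seeds}(a), and \eqref{summary} gives
\[ (3-\alpha)T\ge H^*(T,T,T)\ge\Gamma(\beta)T+(3-\Gamma(\beta))(1-a)T.\]
Equivalently, $\Gamma(\beta)\le3-\alpha/a$.

If $\alpha$ is close enough to $t$, these two bounds imply $\beta\le(3s-t)/2$ and $\Gamma(\beta)\le3-t/s$. This is impossible when $t\ge3s$, and otherwise it is the stated inequality.
\end{proof}

\appendix
\section{The planar estimate}

For dyadic $\Delta$, a nonempty family $\mathcal P$ of dyadic $\Delta$-squares is a \emph{$(\Delta,t,C)$-set} if every ball of radius $r\in[\Delta,1]$ meets at most $Cr^t|\mathcal P|$ of its members. A \emph{dyadic $\Delta$-tube} is the union of the lines $y=ax+b$ as $(a,b)$ ranges over a dyadic $\Delta$-square in $[-1,1]\times\R$. A family of tubes is a $(\Delta,s,C)$-set if the corresponding family of squares is one.

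\begin{theorem}[{Ren and Wang \cite[Theorem~4.1]{RW}}]\label{RWtheorem}
Given $s\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for small dyadic $\Delta$. Let $\mathcal P$ be a $(\Delta,t,\Delta^{-\eta})$-set of squares in $[0,1)^2$. For each $P\in\mathcal P$, let $\mathcal T(P)$ be a $(\Delta,s,\Delta^{-\eta})$-set of $\sim M$ dyadic tubes meeting $P$. Then
\[ \Big|\bigcup_P\mathcal T(P)\Big|\gtrsim_\epsilon\Delta^{-\min\{t,(s+t)/2,1\}+\epsilon}M.\]
\end{theorem}

It was used above in the following standard form.

\begin{corollary}\label{planar}
Given $s,t,\epsilon$ as above and $C\ge1$, there is $\eta>0$ such that the following holds for small $\Delta$. Let $\nu$ and $\sigma$ be probability measures on a disc of radius $C$ and on $[-C,C]$, and let $(\nu\times\sigma)(G)\ge\Delta^\eta$. Suppose that for all $(q,\xi)\in G$ and $\Delta\le r\le1$,
\begin{gather*}
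\nu(\mathbb B(q,r))\le\Delta^{-\eta}r^t,\qquad\sigma(\mathbb B(\xi,r))\le\Delta^{-\eta}r^s,\\
\nu\{q':|\langle q'-q,(1,\xi)\rangle|\le C\Delta\}\ge\Delta^u.
\end{gather*}
Then $u\ge\min\{t,(s+t)/2,1\}-\epsilon$.
\end{corollary}

\begin{proof}
An affine change of variables places the points in the unit square and the slopes in $[-1,1]$. By dyadic pigeonholing, a part of $G$ of measure at least $\Delta^{2\eta}$ is covered by products of $\Delta$-squares of comparable $\nu$-measure with $\Delta$-intervals of comparable $\sigma$-measure. Keep only the squares and intervals that occur in a product meeting $G$, and let $M_0$ be the number of intervals.

There is a family $\mathcal P$ of these squares, of total $\nu$-measure at least $\Delta^{O(\eta)}$, each of which is paired by $G$ with $M=\Delta^{O(\eta)}M_0$ intervals. Each such pair determines a dyadic tube. The first two hypotheses show that $\mathcal P$ and the families of tubes satisfy the assumptions of Theorem~\ref{RWtheorem}, with constants $\Delta^{-O(\eta)}$. By the third hypothesis, each interval of slopes contributes $O(\Delta^{-u})$ tubes. Hence
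\[ M_0\Delta^{-u}\gtrsim\Delta^{-\min\{t,(s+t)/2,1\}+\epsilon/2+O(\eta)}M_0,\]
and the claim follows for small $\eta$ and $\Delta$.
\end{proof}

\end{document}
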